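\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb CP}
\newcommand{\oB}{\mathring B}
\newcommand{\oE}{\mathring E}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Ellipsoid embeddings and ball packings via tame inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{symplectic embedding, symplectic ellipsoid, ball packing, inflation}
\subjclass[2020]{53D05, 53D35}

\begin{abstract}
We give a short proof of McDuff's theorem that embedding one $4$-dimensional rational ellipsoid into another is equivalent to a ball packing problem. The proof needs no Seiberg--Witten theory, no symplectic blowing down and no uniqueness theorem for symplectic structures. It combines Gromov's plane curves through prescribed points with a formula that inflates along an arbitrary $J$-holomorphic cycle in one step, keeping $J$ tame.
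\end{abstract}
\maketitle

\section{Introduction.}

For $a,b>0$ consider the ellipsoid
$$
E(a,b)=\Bigl\{\frac{\pi|z_1|^2}{a}+\frac{\pi|z_2|^2}{b}\le 1\Bigr\}\subset\C^2
$$
with its standard symplectic form. Put $B(a)=E(a,a)$ and $\lambda E(a,b)=E(\lambda a,\lambda b)$, and write $\oE,\oB$ for interiors. We call $a$ the capacity of $B(a)$. Embeddings of these sets are symplectic, and an embedding of a compact set is defined on a neighborhood of it. Our subject is the following result of McDuff \cite{M1}, together with its extension to arbitrary rational ellipsoids.

\begin{thm}\label{thm:1}
Let $k$ be a positive integer. There is an embedding $E(1,k)\hookrightarrow\oB(\mu)$ exactly when $\oB(\mu)$ contains $k$ disjoint embedded copies of $B(1)$.
\end{thm}

To state the extension, define the {\it weight sequence} $W(a,b)=W(b,a)$ of a pair of integers by the Euclidean algorithm:
$$
W(0,b)=\emptyset,\qquad W(a,b)=\bigl(a,\,W(a,b-a)\bigr)\quad\text{if } 0<a\le b .
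$$
For example, $W(1,k)$ consists of $k$ ones, and $W(3,5)=(3,2,1,1)$.

\begin{thm}\label{thm:2}
Let $m\le n$ and $m'\le n'$ be positive integers. For $\lambda>0$ put
$\underline w_\lambda=\bigl(W(n'-m',n'),\,\lambda W(m,n)\bigr)$.
The following are equivalent.
\begin{itemize}
\item[(i)] $\lambda E(m,n)$ embeds in $\oE(m',n')$.
\item[(ii)] For some $\lambda'>\lambda$, the open balls of capacities $\underline w_{\lambda'}$ embed disjointly in $\oB(n')$.
\end{itemize}
If $n'<2m'$, they are also equivalent to:
\begin{itemize}
\item[(iii)] The closed balls of capacities $\underline w_\lambda$ embed disjointly in $\oB(n')$.
\end{itemize}
\end{thm}

After rescaling, Theorem \ref{thm:1} is the case $(m,n)=(1,k)$, $m'=n'=1$.

\begin{rmk}
Theorem \ref{thm:2} is \cite[Theorem 3.11]{M1}, the precise form of \cite[Theorem 1.5]{M1}, with one necessary adjustment. The statement there uses closed balls for all $m',n'$. But if $n'\ge 2m'$, the first two weights are $n'-m'$ and $m'$, so (iii) fails for every $\lambda$ by Gromov's two ball theorem. In that range one has to use open balls, as is done in later work such as \cite{CG}. Thus we prove the closed ball statement in every case in which it is true. We do not discuss the connectedness of the space of embeddings, which is a separate result of \cite{M1}.
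\end{rmk}

\head{Earlier proofs.}
The substance of the theorem is that (ii) implies (i). In \cite{M1} the two ellipsoids are approximated by chains of spheres in a blow up of $\CP^2$. Taubes--Seiberg--Witten theory supplies a curve along which to inflate. One then blows down, and recognizes the result by the uniqueness theorem for symplectic forms on starshaped domains. Since the chains contain nongeneric spheres, the curve need not be embedded. This gap was closed in \cite{M2} by repeated small inflations along the components of a nodal curve, following Li--Usher \cite{LU}. McDuff--Opshtein \cite{MO} developed the method systematically, and Cristofaro-Gardiner \cite{CG} extended the argument to toric domains.

\head{The idea of the proof.}
We choose one generic almost complex structure $J$ and never change it. Proposition \ref{prop:infl} inflates along any $J$-holomorphic cycle so that the new form still tames $J$. Singular, multiple and negative components are all treated at once, and no curve is perturbed. This has two consequences. First, any cycle in the right class will do, and one is provided by Gromov's theorem on plane curves. The same theorem turns a ball packing into exactly the inequalities needed for inflation. Second, the forms taming $J$ make up a convex set, so Moser's argument identifies the target. The two ellipsoids enter only through explicit K\"ahler potentials near $0$ and $\infty$.

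Several ingredients have precedents. Tame inflation along one embedded curve is due to McDuff \cite{M3}, Buse \cite{Bu} and Chakravarthy--Payette--Pinsonnault \cite{CPP}; a logarithmic cutoff like ours appears in \cite{CPP}. Opshtein \cite{O} constructs ellipsoids from primitives with residues along singular curves. Biran \cite{B} pointed out the analogy between inflation and the Nakai--Moishezon criterion, and \S\ref{s:infl} is modelled on the gluing of K\"ahler currents by Demailly--P\u aun \cite{DP}. Hutchings found the inequalities of Corollary \ref{cor:pack} using embedded contact homology (see \cite{H1}), and in \cite{H2} he used Gromov's theorem to remove Seiberg--Witten theory from such obstructions. For integrable $J$, the passage from K\"ahler forms to embeddings goes back to McDuff--Polterovich \cite{MP}; for ellipsoids see Entov--Verbitsky \cite{EV}, Luef--Wang \cite{LW} and Evans \cite{E}.

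\head{What is assumed.}
Let $J$ be an almost complex structure on a closed $4$-manifold $X$, tamed by a symplectic form. A {\it $J$-curve} $C$ is the image of a simple $J$-holomorphic map from a closed connected Riemann surface, whose genus we denote by $g(C)$. A {\it $J$-cycle} is a finite sum of $J$-curves, with repetitions allowed. We identify $H_2(X)$ with $H^2(X)$. We use the following standard facts; for (F1)--(F3) see \cite[Chapter 2 and Appendix E]{MS} and \cite[Chapter 2]{W}.

\begin{itemize}
\item[(F1)] {\it Local properties.} A $J$-curve is embedded outside a finite set, and $C^2-c_1(C)\ge 2g(C)-2$. Distinct $J$-curves meet in finitely many points, each of which counts positively. In coordinates centered at $p$ in which $J(p)$ is standard, each branch at $p$ has a smooth parametrization $\zeta\mapsto\zeta^\ell v+O(|\zeta|^{\ell+1})$ with $v\ne0$. Such coordinates $(x,y)$ can be chosen so that each map $y\mapsto(x,y)$ is $J$-holomorphic, with $\{x=0\}$ tangent to any given complex line at $p$. (For this last, purely local, fact see \cite[Lemma 5.4]{Ta} or \cite[\S2]{Z}.)
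\item[(F2)] {\it Compactness.} A sequence of $J$-cycles in a fixed class has a subsequence whose supports converge to the support of a $J$-cycle in that class.
\item[(F3)] {\it Transversality.} Given an open set $U\subset X$, an arbitrarily small change of $J$ within $U$ ensures that $c_1(C)+g(C)-1\ge0$ for every $J$-curve $C$ that meets $U$.
\item[(F4)] {\it Plane curves.} If $J$ is tamed by the Fubini--Study form on $\CP^2$, any $d(d+3)/2$ points lie on a $J$-cycle of degree $d$. This is Gromov \cite[0.2.B]{G} for generic points, and follows for all points by (F2); compare \cite[\S4]{H2}.
\end{itemize}

The easy implication also uses Traynor's construction \cite{Tr}. Let $\Delta(a,b)$ be the open triangle with vertices $(0,0),(a,0),(0,b)$. Call two plane regions {\it equivalent} if they differ by an element of $GL(2,\Z)$ and a translation.

\begin{itemize}
\item[(F5)] If $T\subset\R^2_{>0}$ is equivalent to $\Delta(a,a)$, then $\oB(a)$ embeds in the set $\{z:(\pi|z_1|^2,\pi|z_2|^2)\in T\}$.
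\end{itemize}

\head{Organization of the paper.}
Inflation is treated in \S\ref{s:infl} and applied to blow ups of $\CP^2$ in \S\ref{ss:curves}. After a lemma on potentials in \S\ref{ss:pot}, we prove in \S\ref{ss:proof} that (i) and (ii) are equivalent, which already gives Theorem \ref{thm:1}. Condition (iii) is dealt with in \S\ref{ss:closed}.

\section{Inflating along a singular curve.}\label{s:infl}

This section is devoted to the following statement.

\begin{prop}\label{prop:infl}
Let $\omega$ be a symplectic form taming $J$ on a closed $4$-manifold $X$. Let $C_1,\dots,C_r$ be distinct $J$-curves, and let $S$ be the union of some of them. Suppose that $\theta$ is a closed $2$-form that tames $J$ at the points of $S$, and that
$$
[\theta]=[\omega]+\sum c_i[C_i]\ \text{ with } c_i\ge0,\qquad \int_{C_i}\theta>0\ \text{ for all } i .
$$
Then $\theta$ is cohomologous to a form $\Omega$ that tames $J$ everywhere and equals $\theta$ near $S$.
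\end{prop}

Write $D=\bigcup C_i$. For a function $u$ put $d^cu=-\frac1{4\pi}\,du\circ J$, so that $d^c\log|z|^2=\frac1{2\pi}\,d\arg z$ on $\C$.

\subsection{Two lemmas.}

\begin{lemma}\label{le:near}
By adding to $\theta$ an exact form that vanishes near $S$, one can make it tame $J$ near $D$.
\end{lemma}

\begin{proof}
Let $Z$ be the union of $S$ with the finite singular set of $D$. Near each point of $Z\smallsetminus S$, cut off a local primitive of $\omega-\theta$ and add its differential to $\theta$. Now $\theta$ tames $J$ near $Z$.

The components of the embedded surface $\Sigma=D\smallsetminus Z$ are the curves $C_i\not\subset S$, each with finitely many points removed. On each of them $\theta$ is positive near the punctures and has positive integral. So there is an area form with the same integral that agrees with $\theta$ near the punctures. It differs from $\theta|_\Sigma$ by $d\gamma$, where $\gamma$ has compact support. Extend $\gamma$ to $X$ with support off $Z$, and add $d\gamma$ to $\theta$. Now $\theta$ is positive on $T\Sigma$, and it tames $J$ at all points of $D$ outside a compact set $P\subset\Sigma$.

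Finally let $\rho=\kappa\cdot\operatorname{dist}(\cdot,\Sigma)^2$, where the cutoff $\kappa\ge0$ equals $1$ on $P$ and is supported in a small neighborhood of $P$. Since $d\rho=0$ along $\Sigma$, at points of $\Sigma$ we have
$$
4\pi\,dd^c\rho(v,Jv)=\operatorname{Hess}\rho(v,v)+\operatorname{Hess}\rho(Jv,Jv)\ge0 .
$$
Over $P$ the inequality is strict unless $v\in T\Sigma$. By compactness of the set of unit vectors over $P$, the form $\theta+M\,dd^c\rho$ tames $J$ along $D$ for large $M$, and hence near $D$.
\end{proof}

The second lemma stands in for the Poincar\'e--Lelong formula.

\begin{lemma}\label{le:PL}
For each $J$-curve $C$ there are a smooth function $u$ and a smooth $1$-form $\beta$ on $X\smallsetminus C$ such that $u\to-\infty$ along $C$, the form $\beta-d^cu$ is bounded, and $d\beta$ extends to a smooth form on $X$ in the class $-[C]$.
\end{lemma}

\begin{proof}
We first find a local equation for $C$ near a singular point $p$. This will be a continuous complex function $f$ with zero set $C$ which, away from $p$, is smooth, vanishes transversally, and satisfies
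\begin{equation}\label{eq:f}
|\bar\partial_Jf|\le \text{const}\cdot|f| .
\end{equation}
Take coordinates $(x,y)$ as in (F1), with $\{x=0\}$ tangent to no branch of $C$. The expansions of the branches show that $C\smallsetminus\{p\}$ is a finite covering of a small punctured $x$-disc. They also show that its sheets $y=y_j(x)$ satisfy $y_j\to0$ as $x\to 0$, while $dy_j$ tends to the slope of the corresponding branch. Hence
$$
f=\prod_j h_j,\qquad h_j=y-y_j(x),
$$
is single valued, and extends across $x=0$ as a $C^1$ function with zero set $C$. At a point $(x,y_j(x))$ the covector $dh_j$ is $J$-linear, because it kills one complex line and is $J$-linear on the vertical one. Moreover $dh_j$ is bounded and independent of $y$, and $J$ is Lipschitz. Therefore $|\bar\partial_Jh_j|\le\text{const}\cdot|y-y_j(x)|$, and \eqref{eq:f} follows from the product rule. Apart from $p$, the function $f$ can fail to be smooth only on $\{x=0,\ y\ne0\}$, which misses $C$. Smooth it near this set by Whitney approximation, with pointwise $C^1$ error less than $|f|/2$. This preserves \eqref{eq:f}.

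Next let $C^\circ$ be the smooth part of $C$, and pull back the complex line bundle $TX/TC^\circ$ to a bundle $N$ on a tubular neighborhood of $C^\circ$. Consider sections of $N$ that vanish on $C^\circ$ and whose derivative there is the projection $TX\to TX/TC^\circ$. Near a singular point $f$ is such a section, if $N$ is trivialized by $df$. Using a partition of unity we get one such section $s$ that equals $f$ near each singular point. Shrink the neighborhood so that $s$ has no other zeros. Now glue $N$ to the trivial bundles near the singular points and over $X\smallsetminus C$, by identifying the sections $s$, $f$ and $1$. The result is a smooth line bundle on $X$, with first Chern class $[C]$, and a section $s$ with zero set $C$. In any smooth local frame, $s$ is a function $f$ satisfying \eqref{eq:f}. Near a point of $C^\circ$ this holds because $\bar\partial_Jf$ vanishes on $C$, while $|f|$ is comparable to the distance from $C$.

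Choose a Hermitian metric and a unitary connection $\nabla$, and put
$$
u=\log|s|^2,\qquad \beta=\tfrac1{2\pi}\operatorname{Im}(\nabla s/s).
$$
Then $-d\beta$ is the Chern form of $\nabla$. In a unitary frame, $\beta-d^cu$ is $\frac1\pi\operatorname{Im}(\bar\partial_Jf/f)$ plus a smooth form, so it is bounded.
\end{proof}

\subsection{Proof of Proposition \ref{prop:infl}.}

Taming is an open condition, so after perturbing $\omega$ we may assume that all $c_i>0$. By Lemma \ref{le:near} we may assume that $\theta$ tames $J$ near $D$. Apply Lemma \ref{le:PL} to each $C_i$, and set $u=\sum c_iu_i$ and $\beta=\sum c_i\beta_i$. Then $d\beta$ represents $[\omega]-[\theta]$. After adding a smooth $1$-form on $X$ to $\beta$, we therefore have
$$
d\beta=\omega-\theta,\qquad |\beta-d^cu|\le K\qquad\text{on } X\smallsetminus D
$$
for some $K>0$, where norms refer to a $J$-invariant metric.

Choose $T$ so that $\theta$ tames $J$ on the compact set $D\cup\{u\le-T\}$. Choose $c>0$ so that, for unit vectors $v$, we have $\theta(v,Jv)\ge c$ on this set and $\omega(v,Jv)\ge c$ everywhere. Let $\chi:\R\to[0,1]$ be a smooth function that vanishes near $-\infty$, equals $1$ on $[-T,\infty)$, and satisfies $0\le\chi'<c/(\pi K^2)$. Define
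$$
\Omega=\theta+d\bigl(\chi(u)\beta\bigr)=(1-\chi(u))\,\theta+\chi(u)\,\omega+\chi'(u)\,du\wedge\beta .
$$
This form is smooth on $X$, is cohomologous to $\theta$, and equals $\theta$ near $D$. For a unit vector $v$ put $t=\bigl(du(v)^2+du(Jv)^2\bigr)^{1/2}$. Since $(du\wedge d^cu)(v,Jv)=t^2/4\pi$, we get
$$
(du\wedge\beta)(v,Jv)\ge \frac{t^2}{4\pi}-Kt\ge-\pi K^2 .
$$
Hence $\Omega(v,Jv)\ge c-\pi K^2\chi'(u)>0$. \qed

\section{Embedding ellipsoids by means of ball packings.}

\subsection{Curves in blow ups of $\CP^2$.}\label{ss:curves}

Let $X$ be obtained from $\CP^2$ by $k$ successive complex blow ups, whose centers may be infinitely near. Let $L$ be the class of a line, and let $E_1,\dots,E_k$ be the total transforms of the exceptional curves. We call $Q=dL-\sum b_iE_i$ a {\it test class} if $d\ge1$ and $b_i\ge0$ are integers and
$$
Q^2+c_1(Q)=d(d+3)-\sum b_i(b_i+1)\ge0 .
$$
Neither this condition nor the intersection form depends on the position of the centers.

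\begin{lemma}\label{le:exist}
Let $J$ be tamed by the Fubini--Study form on $\CP^2$, and let $X$ be obtained by blowing up $(\CP^2,J)$ over points near which $J$ is integrable. Then every test class is represented by a $J$-cycle in $X$.
\end{lemma}

\begin{proof}
On each intermediate blow up $J$ is tamed, by the usual construction of K\"ahler forms on blow ups. Say that a class $Q$ has {\it property $P_r$} if any $r$ points lie on a $J$-cycle in class $Q$. By (F2) it suffices to check this for a dense set of $r$-tuples.

Suppose that $Q$ has $P_r$, and blow up once more, with exceptional curve $E$. Taking total transforms shows that $Q$ still has $P_r$. Next suppose that $Q-jE$ has $P_\ell$, where $\ell>j\ge0$. Choose $j+1$ distinct points on $E$ and $\ell-j-1$ points off $E$. Since $(Q-jE)\cdot E=j$, a cycle through these points must contain $E$, by (F1). Removing one copy of $E$ shows that $Q-(j+1)E$ has $P_{\ell-j-1}$.

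Thus subtracting $bE$ costs $1+\dots+b=b(b+1)/2$ points. By (F4), the class $dL$ starts with $d(d+3)/2$ points, which is enough.
\end{proof}

\begin{cor}\label{cor:pack}
If open balls of capacities $w_1,\dots,w_k$ embed disjointly in $\oB(R)$, then the class $A=RL-\sum w_iE_i$ satisfies $A^2\ge0$, and $A\cdot Q\ge0$ for all test classes $Q$.
\end{cor}

\begin{proof}
The first inequality compares volumes. For the second, regard $\oB(R)$ as the affine part of $\CP^2$, with lines of area $R$. Given $t<1$, choose a compatible $J$ that is standard on the images of the balls $B(tw_i)$, and blow up their centers. The cycle given by Lemma \ref{le:exist} projects to a cycle of area $dR$ with multiplicity at least $b_i$ at the $i$th center. By Lelong's inequality its area in the $i$th ball is at least $tw_ib_i$. Hence $dR\ge t\sum w_ib_i$. Let $t\to1$.
\end{proof}

From now on $J_0$ denotes the standard complex structure on $\CP^2$ and its blow ups, and $d^c$ is taken with respect to $J_0$.

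\begin{prop}\label{prop:main}
Let $X$ be a blow up of $(\CP^2,J_0)$. Let $U\subset X$ be an open set whose closure misses the exceptional curves, and let $S\subset X\smallsetminus U$ be a finite union of complex curves. Let $\theta$ be a closed $2$-form that tames $J_0$ at all points outside $U$. Suppose that $[\theta]=A=RL-\sum w_iE_i$, where $R,w_i>0$, that $A^2>0$, and that $A\cdot Q>0$ for all test classes $Q$.

Then there is $J$, arbitrarily close to $J_0$ and equal to it outside $U$, which is tamed by a symplectic form $\Omega$ that equals $\theta$ near $S$.
\end{prop}

\begin{proof}
Take $J$ as in (F3), so close to $J_0$ that it is tamed by a K\"ahler form on $X$ and descends to a tame structure on $\CP^2$. We claim that $\int_C\theta>0$ for every $J$-curve $C$. This is clear if $C$ misses $U$. If $C$ meets $U$, then it is the proper transform of a curve in $\CP^2$, so $d\ge1$ and $b_i\ge0$. By (F1) and (F3),
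$$
C^2+c_1(C)\ge2\bigl(c_1(C)+g(C)-1\bigr)\ge0 .
$$
So $[C]$ is a test class, and the claim follows.

The classes of forms taming $J$ make up an open cone. Choose such a form $\omega$ for which $A'=A-[\omega]$ is rational and very close to $A$. Then $(A')^2>0$, so $qA'$ is a test class for a suitable large integer $q$. By Lemma \ref{le:exist} it is represented by a $J$-cycle $F$, and $[\theta]=[\omega]+\frac1q[F]$. Apply Proposition \ref{prop:infl} to the components of $F$ and $S$.
\end{proof}

\subsection{Toric potentials.}\label{ss:pot}

For a $T^2$-invariant function $\varphi$ on a subset of $\C^2$ put $\mu_j=\frac12r_j\,\partial\varphi/\partial r_j$, where $r_j=|z_j|$. Then $d^c\varphi=\frac1{2\pi}\sum\mu_j\,d\arg z_j$. The vector $(\mu_1,\mu_2)$ depends linearly on $\varphi$. If $\varphi=\log\sum_\alpha|z^\alpha|^2$ for a finite set of monomials $z^\alpha$, it is a convex combination of the exponents $\alpha$.

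Suppose that $\varphi$ is smooth and strictly plurisubharmonic on $V\smallsetminus\{0\}$, where $V$ is a closed round ball about $0$, and that $\varphi\to-\infty$ at $0$. On a small ball inside $V$, replace $\varphi$ by the regularized maximum of $\varphi$ and $|z|^2-M$. For large $M$ this gives a smooth, invariant, strictly plurisubharmonic function $\tilde\varphi$ on $V$, equal to $\varphi$ outside the small ball. We call this {\it filling in} the form $dd^c\varphi$.

\begin{lemma}\label{le:toric}
{\rm(a)} If $\mu_1/a+\mu_2/b>1$ on $\partial V$, then $E(a,b)$ embeds in $(V,dd^c\tilde\varphi)$.

\noindent{\rm(b)} If $\mu_1/a+\mu_2/b<1$ on $\partial V$, then $(V,dd^c\tilde\varphi)$ embeds in $\oE(a,b)$.
\end{lemma}

\begin{proof}
Write $\tilde\varphi=F(|z_1|^2,|z_2|^2)$ with $F$ smooth, so that for $\tilde\varphi$ we have $\mu_j=|z_j|^2\partial_jF$. Strict plurisubharmonicity implies that $\partial_jF>0$. It also implies that $\tilde\varphi$ is strictly convex in the variables $\log|z_j|^2$, both off the axes and along each axis. So its gradient $(\mu_1,\mu_2)$ in these variables separates the $T^2$-orbits. Hence
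$$
\Psi(z)=\bigl(z_1\sqrt{\partial_1F/\pi},\ z_2\sqrt{\partial_2F/\pi}\bigr)
$$
is smooth and injective. Since $\pi|\Psi_j|^2=\mu_j$, it is a symplectic embedding of $(V,dd^c\tilde\varphi)$ in $\C^2$. In case (a), the connected set $E(a,b)$ contains $\Psi(0)$ and misses $\Psi(\partial V)$, so it lies in $\Psi(V)$. In case (b), the boundary of the compact set $\Psi(V)$ lies in the convex set $\oE(a,b)$, so all of $\Psi(V)$ does.
\end{proof}

We also use Moser's argument in the following form.

\begin{itemize}
\item[($*$)] Two symplectic forms on $\C^2$ that tame the same $J$ and agree outside a compact set are related by a compactly supported diffeomorphism.
\end{itemize}

Indeed, the segment joining them consists of symplectic forms, and $H^2_c(\C^2)=0$.

\subsection{Proof of the equivalence of (i) and (ii).}\label{ss:proof}

Assume (ii). We construct the embedding in three steps.

\head{Step 1:}{\it The blow up.}
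Consider the ideal $(x^a,y^b)$, where $1\le a\le b$, and blow up the origin. In the chart $x=x'y$ the ideal becomes $y^a\cdot(x'^a,y^{b-a})$, and in the other chart it becomes $(x^a)$. This is the recursion that defines $W(a,b)$. So after finitely many blow ups at torus fixed points, the ideal becomes that of the divisor $\sum w_iE_i$, where $(w_i)=W(a,b)$.

Write $\C^2=\{z_0=1\}\subset\CP^2$. Apply this procedure at $0\in\C^2$ to the ideal $(z_1^m,z_2^n)$, obtaining classes $E_i$ and weights $(w_i)=W(m,n)$. Next consider the forms
\begin{equation}\label{eq:forms}
z_0^{n'},\qquad z_0^{n'-m'}z_1^{m'},\qquad z_2^{n'} .
\end{equation}
Their only possible common zero is $[0:1:0]$, where they generate the ideal $(z_0^{n'-m'},z_2^{n'})$. If $m'<n'$, apply the procedure there too, obtaining classes $E_j'$ and weights $(w'_j)=W(n'-m',n')$. The result is a smooth projective toric surface $X$. The complement of $\C^2\smallsetminus\{0\}$ in $X$ is a union $S$ of complex curves.

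Choose monomials $z^\alpha$ in $z_1,z_2$, without common factor, that define a projective embedding of $X$. Their common zero set in $\C^2$ is the indeterminacy set of this map, namely $\{0\}$. Put
$$
\Phi=\log(1+|z_1|^{2m'}+|z_2|^{2n'}),\qquad
G=\log(|z_1|^{2m}+|z_2|^{2n}),\qquad
\psi=\log\sum|z^\alpha|^2 .
$$
Let $U=\{1<|z|<2\}$, and let $\kappa$ be a smooth function equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. The forms
$$
\sigma=dd^c\Phi,\qquad \tau=dd^c(\kappa G),\qquad \eta=dd^c\psi
$$
extend smoothly from $\C^2\smallsetminus\{0\}$ to $X$. Indeed, $\eta$ is the K\"ahler form of the projective embedding, and $\sigma\ge0$ is the pullback of the Fubini--Study form under the morphism $X\to\CP^2$ given by \eqref{eq:forms}. Over the origin, $G$ is locally $\log|h|^2$ plus a smooth function, where $h$ is an equation of $\sum w_iE_i$. So $\tau$ is smooth, and $\tau\ge0$ outside $U$. By the Poincar\'e--Lelong formula,
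$$
A_s:=[\sigma+s\tau]=n'L-\sum w_j'E_j'-s\sum w_iE_i .
$$

\head{Step 2:}{\it Inflation.}
By (ii), Corollary \ref{cor:pack} applies to $A_{\lambda'}$. Hence
\begin{equation}\label{eq:num}
A_s^2>0\quad\text{and}\quad A_s\cdot Q\ge A_{\lambda'}\cdot Q\ge0
\qquad\text{for } 0\le s<\lambda'
\end{equation}
and all test classes $Q$. Fix $s\in(\lambda,\lambda')$, let $K=\max_\alpha(\alpha_1/m'+\alpha_2/n')$, and put
$$
\omega=\sigma+\eps\eta,\qquad \theta=\omega+s\tau .
$$
Here $\eps>0$ is so small that $[\theta]^2>0$ and $1+K\eps<s/\lambda$. The form $\omega$ is K\"ahler on $X$, and $\theta$ is K\"ahler outside $U$. The class $[\eta]$ is positive on $L$, $E_i$ and $E'_j$, and by Lemma \ref{le:exist} for $J_0$ it is positive on all test classes. So the same is true of $[\theta]$, and Proposition \ref{prop:main} applies. It gives $J$, equal to $J_0$ outside $U$, and a symplectic form $\Omega$ that tames $J$ and equals $\theta$ near $S$. We take $J$ so close to $J_0$ that $\omega$ also tames it.

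\head{Step 3:}{\it The embedding.}
Restrict $\Omega$ and $\omega$ to $\C^2\smallsetminus\{0\}$. They agree near infinity. Near $0$ the form $\Omega$ has the potential $\Phi+\eps\psi+sG$. Looking at the exponents, we see that this potential satisfies
$$
\mu_1/m+\mu_2/n>s .
$$
In the same way, the potential $\Phi+\eps\psi$ of $\omega$ satisfies
$$
\mu_1/m'+\mu_2/n'<1+K\eps
$$
everywhere. Both potentials tend to $-\infty$ at $0$. Fill in both forms close to $0$, where $J=J_0$. We get forms $\tilde\Omega$ and $\tilde\omega$ on $\C^2$ that tame $J$ and agree outside a compact set.

By Lemma \ref{le:toric}(a), $sE(m,n)$ embeds in $(\C^2,\tilde\Omega)$. By ($*$) it embeds in $(V,\tilde\omega)$ for some large ball $V$. By Lemma \ref{le:toric}(b), $(V,\tilde\omega)$ embeds in $(1+K\eps)\oE(m',n')$. Rescaling by $\lambda/s$ gives (i).

\head{The converse.}
This is the usual cutting argument of \cite{Tr,M1}. For $a<b$, the line $x+y=a$ cuts $\Delta(a,b)$ into $\Delta(a,a)$ and a triangle that $(x,y)\mapsto(x,x+y-a)$ takes to $\Delta(a,b-a)$. By induction, $\Delta(a,b)$ contains disjoint triangles equivalent to $\Delta(w,w)$, one for each entry $w$ of $W(a,b)$. Also, the map $(x,y)\mapsto(n'-x-y,y)$ takes $\Delta(n',n')\smallsetminus\overline{\Delta(m',n')}$ to $\Delta(n'-m',n')$.

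By (F5), the set $\oB(n')\smallsetminus E(m',n')$ therefore contains disjoint open balls of capacities $W(n'-m',n')$. Likewise $\lambda'E(m,n)$ contains disjoint open balls of capacities $\lambda'W(m,n)$. If (i) holds, then $\lambda'E(m,n)$ embeds in $\oE(m',n')$ for some $\lambda'>\lambda$, and (ii) follows. \qed

\subsection{Closed balls.}\label{ss:closed}

A packing by closed balls extends to slightly larger balls, so (iii) implies (ii). If $m'=n'$ the converse follows by restriction, since then every weight is proportional to $\lambda$. This completes the proof of Theorem \ref{thm:1}. It remains to deduce (iii) from (ii) when $m'<n'<2m'$.

We first claim that $A_\lambda\cdot Q>0$ for every test class $Q$. If not, \eqref{eq:num} gives $A_\lambda\cdot Q=A_{\lambda'}\cdot Q=0$. Then $Q$ involves only $L$ and the $E_j'$, and $A_0\cdot Q=0$. Since $A_0^2>0$ and $b_2^+(X)=1$, we have $Q^2<0$, and hence $c_1(Q)\ge -Q^2>0$.

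By Lemma \ref{le:exist}, $Q$ is represented by a $J_0$-cycle in the surface obtained by blowing up only over $[0:1:0]$. Each component has $\sigma$-area zero. Now the map \eqref{eq:forms} has finite fibers in $\C^2$, and the $\sigma$-area of the last exceptional curve is its weight. So each component is the proper transform either of an earlier exceptional curve or of the line $\{z_0=0\}$. Each earlier exceptional curve contains the next center. The line contains the first three centers, by the chart in Step 1, because $n'>2(n'-m')$. Thus all components are spheres of square at most $-2$, and $c_1(Q)\le0$. This contradiction proves the claim.

Now write $\underline w_\lambda=(a_1,\dots,a_k)$, and blow up $k$ distinct points $p_i\in\C^2$ instead. Let $x_i$ be affine coordinates centered at $p_i$ in which the Fubini--Study form is $\omega_{FS}=dd^c\log(1+|x_i|^2)$. Let $\kappa_i$ be radial cutoffs, equal to $1$ near $p_i$, with small disjoint supports. The form
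$$
\theta=n'\omega_{FS}+\sum a_i\,dd^c(\kappa_i\log|x_i|^2)
$$
extends to the blow up, has class $A_\lambda$, and is K\"ahler outside the union $U$ of the shells on which the $\kappa_i$ vary. Apply Proposition \ref{prop:main}, taking for $S$ the exceptional curves and the line at infinity. Fill in the resulting form at each $p_i$. By Lemma \ref{le:toric}(a), this gives a symplectic form on $\C^2$ that admits disjoint embeddings of the closed balls $B(a_i)$. By ($*$) it is diffeomorphic to $n'\omega_{FS}$. Since $(\C^2,n'\omega_{FS})$ is symplectomorphic to $\oB(n')$, this proves (iii), and with it Theorem \ref{thm:2}. \qed

\begin{thebibliography}{CPP}

\bibitem[B]{B} P. Biran, From symplectic packing to algebraic geometry and back, {\it European Congress of Mathematics, Vol. II (Barcelona, 2000)}, Progr. Math. {\bf 202}, Birkh\"auser (2001), 507--524.

\bibitem[Bu]{Bu} O. Buse, Negative inflation and stability in symplectomorphism groups of ruled surfaces, {\it J. Symplectic Geom.} {\bf 9} (2011).

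\bibitem[CPP]{CPP} P. Chakravarthy, J. Payette and M. Pinsonnault, $J$-tamed inflation via tame to compatible deformations, arXiv:2403.19110.

\bibitem[CG]{CG} D. Cristofaro-Gardiner, Symplectic embeddings from concave toric domains into convex ones, {\it J. Differential Geom.} {\bf 112} (2019).

\bibitem[DP]{DP} J.-P. Demailly and M. P\u aun, Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold, {\it Ann. of Math.} {\bf 159} (2004).

\bibitem[EV]{EV} M. Entov and M. Verbitsky, Unobstructed symplectic packing by ellipsoids for tori and hyperk\"ahler manifolds, {\it Selecta Math.} {\bf 24} (2018).

\bibitem[E]{E} J. D. Evans, Weighted Seshadri constants and ellipsoid embeddings, arXiv:2605.27574.

\bibitem[G]{G} M. Gromov, Pseudo holomorphic curves in symplectic manifolds, {\it Invent. Math.} {\bf 82} (1985), 307--347.

\bibitem[H1]{H1} M. Hutchings, Recent progress on symplectic embedding problems in four dimensions, {\it Proc. Natl. Acad. Sci. USA} {\bf 108} (2011), arXiv:1101.1069.

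\bibitem[H2]{H2} M. Hutchings, An elementary alternative to ECH capacities, {\it Proc. Natl. Acad. Sci. USA} {\bf 119} (2022), arXiv:2201.03143.

\bibitem[LU]{LU} T.-J. Li and M. Usher, Symplectic forms and surfaces of negative square, {\it J. Symplectic Geom.} {\bf 4} (2006).

\bibitem[LW]{LW} F. Luef and X. Wang, Gaussian Gabor frames, Seshadri constants and generalized Buser--Sarnak invariants, {\it Geom. Funct. Anal.} {\bf 33} (2023).

\bibitem[M1]{M1} D. McDuff, Symplectic embeddings of $4$-dimensional ellipsoids, {\it J. Topol.} {\bf 2} (2009), arXiv:0801.4665.

\bibitem[M2]{M2} D. McDuff, Symplectic embeddings of $4$-dimensional ellipsoids: erratum, {\it J. Topol.} {\bf 8} (2015), arXiv:1305.0230.

\bibitem[M3]{M3} D. McDuff, Symplectomorphism groups and almost complex structures, arXiv:math/0010274.

\bibitem[MO]{MO} D. McDuff and E. Opshtein, Nongeneric $J$-holomorphic curves and singular inflation, {\it Algebr. Geom. Topol.} {\bf 15} (2015), arXiv:1309.6425.

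\bibitem[MP]{MP} D. McDuff and L. Polterovich, Symplectic packings and algebraic geometry, {\it Invent. Math.} {\bf 115} (1994), 405--429.

\bibitem[MS]{MS} D. McDuff and D. Salamon, {\it $J$-holomorphic curves and symplectic topology}, 2nd ed., Colloquium Publications {\bf 52}, Amer. Math. Soc. (2012).

\bibitem[O]{O} E. Opshtein, Symplectic packings in dimension $4$ and singular curves, {\it J. Symplectic Geom.} {\bf 13} (2015), arXiv:1110.2385.

\bibitem[Ta]{Ta} C. H. Taubes, SW $\Rightarrow$ Gr: from the Seiberg--Witten equations to pseudo-holomorphic curves, {\it J. Amer. Math. Soc.} {\bf 9} (1996), 845--918.

\bibitem[Tr]{Tr} L. Traynor, Symplectic packing constructions, {\it J. Differential Geom.} {\bf 42} (1995), 411--429.

\bibitem[W]{W} C. Wendl, {\it Holomorphic curves in low dimensions}, Lecture Notes in Math. {\bf 2216}, Springer (2018).

\bibitem[Z]{Z} W. Zhang, Intersection of almost complex submanifolds, arXiv:1707.08253.

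\end{thebibliography}
\end{document}
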